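\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\BZ}{\mathbf{Z}}

\title{Frattini subgroups of Mapping Class Groups\\ and pairs of Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\Gamma_g$ be the Mapping Class Group of a closed orientable surface of genus $g\geq 3$, and for $G<\Gamma_g$ let $\Phi_f(G)$ be the intersection of the maximal subgroups of $G$ that have finite index. Using quantum representations, Masbaum and Reid proved that $\Phi_f(G)=1$ if $G$ is normal or contains a finite index subgroup of the Torelli group. We give a short elementary proof, which only requires computing the action of two Dehn twists on the homology of one finite cover.
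\end{abstract}

\section{Introduction}

Throughout, $\Sigma$ is a closed oriented surface of genus $g\geq 2$, $\Gamma_g$ is its orientation-preserving Mapping Class Group, and $\mathcal{I}_g$ is the Torelli group, consisting of the mapping classes that act trivially on $H_1(\Sigma,\BZ)$. We fix a hyperbolic metric on $\Sigma$, and by a \emph{curve} we mean a simple closed geodesic. Two curves \emph{cross} if they are distinct and meet. For a curve $a$ and $f\in\Gamma_g$, we write $T_a$ for the Dehn twist about $a$, and $f(a)$ for the curve isotopic to the image of $a$. Thus $fT_af^{-1}=T_{f(a)}$.

The \emph{Frattini subgroup} $\Phi(G)$ of a group $G$ is the intersection of its maximal proper subgroups. Intersecting only those of finite index gives a characteristic subgroup $\Phi_f(G)$ containing $\Phi(G)$. (An empty intersection is taken to be $G$.)

Frattini proved that $\Phi(G)$ is nilpotent for finite $G$, and Platonov \cite{Pl} proved that $\Phi_f(G)$ is nilpotent for finitely generated linear $G$. For Mapping Class Groups, Long \cite{Lo} showed that $\Phi(\Gamma_g)=1$ when $g\geq 3$. Ivanov \cite{Iv1} showed that finitely generated subgroups of $\Gamma_g$ have nilpotent Frattini subgroup, and asked in \cite{Iv1,Iv2} whether $\Phi_f$ is nilpotent as well. The purpose of this note is to give an elementary proof of the following result on that question, which is the main theorem of \cite{MR}.

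\begin{theorem}[Masbaum--Reid]\label{main1}
Let $g\geq 3$ and $G<\Gamma_g$. Then $\Phi_f(G)=1$ in each of the following cases:
\begin{enumerate}
\item[(i)] $G=\Gamma_g$;
\item[(ii)] $G$ is normal in $\Gamma_g$;
\item[(iii)] $G$ contains a finite index subgroup of $\mathcal{I}_g$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Remarks:} (1)~The proof in \cite{MR} obtains finite simple quotients from the $\mathrm{SO}(3)$ quantum representations. It depends on their asymptotic faithfulness \cite{A,FWW}, on the density theorem of Larsen and Wang \cite{LW}, and on Strong Approximation. Detcherry, Godfard and Santharoubane \cite{DGS} have recently obtained a stronger residual simplicity theorem from the same representations, and it also implies Theorem \ref{main1}.

\medskip

\noindent (2)~Detcherry and Kalfagianni \cite{DK} have now answered Ivanov's question affirmatively for all finitely generated subgroups of $\Gamma_g$. Their argument is short, but it too rests on quantum representations, through Detcherry's work \cite{De} on the Andersen--Masbaum--Ueno conjecture. It also uses Platonov's theorem, Johnson's work on $\mathcal{I}_g$, and the Birman--Lubotzky--McCarthy theorem on solvable subgroups.

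\medskip

None of these results is needed here. Besides textbook facts about curves and Dehn twists \cite{FM}, we use only Frattini's theorem, the residual finiteness of $\pi_1(\Sigma)$ (see \cite{He} for a one-page proof), and the fact that $\SL(2,p)$ is not solvable for primes $p\geq 5$. The three cases are treated together, by proving the following statement, in which $G$ need not be finitely generated.

\begin{theorem}\label{main2}
Let $g\geq 2$ and $G<\Gamma_g$. Suppose that for every separating curve $a$, some positive power of $T_a$ normalizes $G$. Then $\Phi_f(G)$ lies in the center of $\Gamma_g$.
\end{theorem}

The idea is this. A non-central $f\in\Phi_f(G)$ moves some separating curve $a$ to a curve $b$ crossing it. Frattini's theorem forces a group $\langle T_a^n,T_b^n\rangle$ to be solvable in every finite quotient of $\Gamma_g$. But on the mod $p$ homology of a suitable cover, lifts of powers of these twists preserve a plane and generate $\SL(2,p)$ on it. Sources for the individual steps are given where they occur and in \S\ref{final}.

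\section{Solvability in finite quotients}

Everything we need about $\Phi_f$ is contained in the following observation.

\begin{proposition}\label{tool}
Let $G$ be a subgroup of a group $\Gamma$, let $f\in\Phi_f(G)$, and let $u\in\Gamma$ normalize $G$. Then $\rho(\langle f,u\rangle)$ is solvable for every homomorphism $\rho$ from $\Gamma$ to a finite group.
\end{proposition}

\noindent\textbf{Proof:}~Put $N=\Phi_f(G)$. The preimage in $G$ of a maximal subgroup of $\rho(G)$ is maximal and of finite index, so it contains $N$. Hence $\rho(N)<\Phi(\rho(G))$, and $\rho(N)$ is nilpotent by Frattini's theorem \cite[5.2.15]{Ro}. Since $N$ is characteristic in $G$, it is normalized by $u$. So $\rho(N\langle u\rangle)$ is an extension of a nilpotent group by a cyclic group. It is therefore solvable, and it contains $\rho(f)$ and $\rho(u)$.\qed

\section{Dehn twists and finite quotients}

A connected cover of $\Sigma$ is \emph{characteristic} if it corresponds to a characteristic subgroup of $\pi_1(\Sigma)$. Such a cover is regular, and every homeomorphism of $\Sigma$ lifts to it. The next lemma is a special case of a theorem of Boggi and Zalesskii \cite[Theorem 2.3]{BZ}. A direct proof is given in \S\ref{sec.cover}.

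\begin{lemma}\label{cover}
If the curves $a$ and $b$ cross, then there is a finite characteristic cover $\widetilde\Sigma\to\Sigma$ in which some component of the preimage of $a$ has non-zero algebraic intersection number with some component of the preimage of $b$.
\end{lemma}

\begin{proposition}\label{twists}
Suppose that the curves $a$ and $b$ cross, and let $n\geq 1$. Then there is a homomorphism $\rho$ from $\Gamma_g$ to a finite group such that $\rho(\langle T_a^n,T_b^n\rangle)$ is not solvable.
\end{proposition}

\noindent\textbf{Proof:}~Let $\widetilde\Sigma$ be as in Lemma \ref{cover}, with deck group $D$, and let $\langle\ ,\ \rangle$ be the intersection form on $H=H_1(\widetilde\Sigma,\BZ)$. Denote the components of the preimages of $a$ and $b$ by $a_i$ and $b_j$, and orient them arbitrarily. As the cover is regular, all the $a_i$ cover $a$ with the same degree $k$, and all the $b_j$ cover $b$ with the same degree $l$. Then $T_a^{kn}$ and $T_b^{ln}$ lift to $\prod_i T_{a_i}^n$ and $\prod_j T_{b_j}^n$. By \cite[Proposition 6.3]{FM}, these lifts act on $H$ as $I+A$ and $I+B$, where
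\[
Ax=n\sum_i\langle x,a_i\rangle a_i,\qquad Bx=n\sum_j\langle x,b_j\rangle b_j .
\]
The $a_i$ are disjoint, as are the $b_j$, so $A^2=B^2=0$. The group $D$ preserves the form and permutes each family up to orientation, so it commutes with $A$ and $B$. Finally, by the choice of cover,
\[
\tr(AB)=n^2\sum_{i,j}\langle b_j,a_i\rangle\langle a_i,b_j\rangle
=-n^2\sum_{i,j}\langle a_i,b_j\rangle^2\neq 0 .
\]

The integer polynomial $P(t)=\det(I-tAB)=1-\tr(AB)\,t+\cdots$ is thus non-constant. Choose a positive multiple $m$ of $6$ with $|P(m)|>1$, and a prime $p$ dividing $P(m)$. Since $P(m)\equiv 1\pmod 6$, we have $p\geq 5$. As $I-mAB$ is singular on $V=H/pH$, there is a non-zero $v\in V$ with $mABv=v$. Setting $w=mBv$ and using $A^2=B^2=0$, we get
\[
Av=0,\qquad Aw=v,\qquad mBv=w,\qquad mBw=0 .
\]
The first two equations show that $v$ and $w$ are linearly independent. On the plane they span, $I+A$ and $(I+B)^m=I+mB$ act by
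\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}1&0\\1&1\end{pmatrix}.
\]
Hence the subgroup $L=\langle I+A,\,I+mB\rangle$ of $\GL(V)$ maps onto $\SL(2,p)$, and is not solvable.

Let $E<\GL(V)$ be the finite group induced by all lifts of orientation-preserving homeomorphisms of $\Sigma$, and let $\overline{D}\lhd E$ be the image of $D$. Lifts are unique up to $D$, and isotopies lift, so lifting defines a homomorphism
\[
\rho:\Gamma_g\longrightarrow E/\overline{D}.
\]
The group $\rho(\langle T_a^n,T_b^n\rangle)$ contains $L\overline{D}/\overline{D}\cong L/(L\cap\overline{D})$. Since $L\cap\overline{D}$ is central in $L$, this quotient is not solvable.\qed

\section{Proofs of Theorems \ref{main1} and \ref{main2}}

One more fact about curves is required. Its proof is in \S\ref{sec.move}.

\begin{lemma}\label{move}
If $f\in\Gamma_g$ is not central, then there is a separating curve $a$ that crosses $f(a)$.
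\end{lemma}

\noindent\textbf{Proof of Theorem \ref{main2}:}~Suppose that $f\in\Phi_f(G)$ is not central in $\Gamma_g$. Take $a$ as in Lemma \ref{move}, put $b=f(a)$, and choose $n\geq 1$ so that $u=T_a^n$ normalizes $G$. The group $\langle f,u\rangle$ contains $T_a^n$ and $fuf^{-1}=T_b^n$. By Proposition \ref{twists} it has non-solvable image under some homomorphism from $\Gamma_g$ to a finite group. This contradicts Proposition \ref{tool}.\qed

\medskip

\noindent\textbf{Proof of Theorem \ref{main1}:}~In cases (i) and (ii), every Dehn twist normalizes $G$. In case (iii), a twist about a separating curve lies in $\mathcal{I}_g$, so a positive power of it lies in $G$. Thus Theorem \ref{main2} applies in all three cases, and for $g\geq 3$ the center of $\Gamma_g$ is trivial \cite[Theorem 3.10]{FM}.\qed

\section{Proof of Lemma \ref{cover}}\label{sec.cover}

We build the cover in three steps. The points of $a\cap b$ cut $b$ into finitely many arcs.

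\medskip

\noindent\emph{Step 1: There is a finite cover $\Sigma'\to\Sigma$ in which every lift of every such arc joins two different components of the preimage of $a$.}

\smallskip

Base $\pi_1(\Sigma)$ at a point of $a$, and let $\alpha$ be the class of $a$. Given an arc, join its ends to the base point along $a$ to obtain $\delta\in\pi_1(\Sigma)$. One lift of the arc to the hyperbolic plane runs from the axis of $\alpha$ to the axis of $\delta\alpha\delta^{-1}$. These axes are different, since distinct geodesics in the plane meet at most once. Hence $[\delta,\alpha]\neq 1$.

By residual finiteness, some finite index normal subgroup $K$ of $\pi_1(\Sigma)$ contains none of these finitely many commutators. Let $\Sigma'$ be the corresponding cover. If a lift of an arc had both ends on one component of the preimage of $a$, then $\delta\alpha^s$ would have a closed lift for some integer $s$. This would give $\delta\alpha^s\in K$, and so $[\delta,\alpha]\in K$, a contradiction.

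\medskip

\noindent\emph{Step 2: There is a finite cover $\Sigma''\to\Sigma$ in which components $a''$ and $b''$ of the preimages of $a$ and $b$ cross exactly once.}

\smallskip

Let $b'$ be a component of the preimage of $b$ in $\Sigma'$. Let $z_j$, for $j\in\BZ/r\BZ$, be the points where it crosses the preimage of $a$, in cyclic order. By Step 1, $z_j$ and $z_{j+1}$ always lie on different components of that preimage; in particular $r\geq 2$. So for each component $a'$, the transpositions $(j\ \ j+1)$ with $z_j\in a'$ are pairwise disjoint. Let $\sigma_{a'}$ be their product, a permutation of $\BZ/r\BZ$ with $\sigma_{a'}^2=1$.

Cut $\Sigma'$ along the preimage of $a$, and take copies of the result, called sheets, indexed by $\BZ/r\BZ$. For every $a'$ and $i$, glue the left side of $a'$ in sheet $i$ to the right side of $a'$ in sheet $\sigma_{a'}(i)$. This gives a cover of $\Sigma'$ in which crossing over $a'$, in either direction, leads from sheet $i$ to sheet $\sigma_{a'}(i)$. Therefore $b'$ has a closed lift $b''$, of degree one, which passes from sheet $j$ to sheet $j+1$ over $z_j$.

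Let $a'$ be the component through $z_1$, and let $a''$ be the lift of $a'$ that $b''$ crosses over $z_1$. The sheets on the two sides of $a''$ are $1$ and $2$. If $b''$ crosses $a''$ over $z_j$, then $z_j\in a'$ and $\{j,j+1\}=\{1,2\}$, so $j=1$ by disjointness of the transpositions. We take $\Sigma''$ to be the component of the cover containing $b''$.

\medskip

\noindent\emph{Step 3: The cover can be made characteristic.}

\smallskip

Since $\pi_1(\Sigma)$ is finitely generated, every finite index subgroup contains a characteristic one of finite index. So there is a finite characteristic cover $\widetilde\Sigma\to\Sigma$ factoring through $\Sigma''$. The full preimages of $a''$ and $b''$ have algebraic intersection number $\pm\deg(\widetilde\Sigma\to\Sigma'')\neq 0$. Hence some pair of their components has non-zero algebraic intersection number.\qed

\section{Proof of Lemma \ref{move}}\label{sec.move}

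Call a one-holed torus in $\Sigma$ with geodesic boundary a \emph{handle}. Two curves that cross exactly once lie in a handle, isotopic to a regular neighborhood of their union. Recall also that the curves in the interior of a handle are non-separating, and that any two of them cross and fill the handle, so that no other handle contains both.

The group $\Gamma_g$ is generated by twists about non-separating curves \cite[Theorem 4.1]{FM}. As $f$ is not central, there is a non-separating curve $c$ with $d=f(c)\neq c$. We claim that $c$ lies in a handle $Y$ whose boundary is crossed by $d$.

Suppose first that $c$ and $d$ cross. Since $g\geq 2$, the curve $c$ lies in more than one handle, and at most one of these contains $d$. Any other will serve as $Y$.

Suppose now that $c$ and $d$ are disjoint. The complement of $c\cup d$ is either connected, or has two components each adjacent to both curves. Either way there is a curve $e$ crossing each of $c$ and $d$ exactly once. Let $Y$ be the handle containing $c$ and $e$. Then $d$ meets $Y$, but it is not contained in $Y$ because it misses $c$. This proves the claim.

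Put $a=\partial Y$, and let $Y'$ be the handle isotopic to $f(Y)$. Since $a$ crosses $d$, it meets the interior of $Y'$. Since $a$ is separating, it is not contained in that interior. Hence $a$ crosses $\partial Y'=f(a)$.\qed

\section{Final comments}\label{final}

\subsection{Related arguments}

The action of lifted twists on the homology of covers is a standard tool; see for example \cite{Loo,Ko,BPS}. The passage from two multitwists to a pair of elementary matrices is modelled on Thurston's construction of pseudo-Anosov maps \cite{Th}. The closest relative of Proposition \ref{twists} known to us is a theorem of Hadari \cite{Ha}: for surfaces with boundary, every subgroup that is not virtually solvable has a homological representation whose image is not virtually solvable. The point here is that Theorem \ref{main1} only needs groups generated by powers of two twists, for which one trace computation suffices.

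Lemma \ref{cover} can also be deduced from Scott's theorem \cite{Sc}. Step 2 of our proof adapts the classical permutation argument for residual finiteness of free groups (compare \cite{Hall}). Applying Frattini's theorem in finite quotients, as in Proposition \ref{tool}, is also standard, and is done in both \cite{MR} and \cite{DK}.

\subsection{Scope of the method}

Long \cite{Lo} showed that $\Phi(\Gamma_2)$ is the center $\BZ/2\BZ$ of $\Gamma_2$. With Theorem \ref{main2} this gives $\Phi_f(\Gamma_2)=\BZ/2\BZ$, which is obtained in \cite[\S 6]{MR} from the linearity of $\Gamma_2$. On the other hand, our argument does not produce the finite simple quotients of \cite{MR,DGS}. Nor does it recover the theorem of \cite{DK}, since a general subgroup need not be normalized by a non-trivial power of any Dehn twist.

\end{document}
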